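\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\supp}{supp}

\title{Debordering Sums of Read-Once Oblivious Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that sums of boundedly many read-once oblivious algebraic branching programs (ROABPs) are closed under limits, up to a polynomial increase in width. If a complex polynomial in $n$ variables, of individual degree less than $d$, is a limit of sums of $k$ ROABPs of width $w$, then it equals a sum of $k$ ROABPs, in the same variable orders, of width at most
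\[
(ndw)^{c(k)}.
\]
Closure was known for $k=1$. To our knowledge, already for $k=2$ such limits were not known to have polynomial-size circuits. The proof extends Nisan's rank characterization from one ROABP to a sum of $k$ of them.
\end{abstract}

\section{Introduction}

To deborder a class of circuits is to bound the exact complexity of the polynomials that it approximates. The best possible outcome is that these polynomials belong to the class itself, with only a polynomial loss in size. Few classes are known to behave this way.

This paper concerns read-once oblivious algebraic branching programs. An \emph{ROABP} of width $w$ in the order $\pi$ computes a polynomial
\[
M_1(x_{\pi(1)})\,M_2(x_{\pi(2)})\cdots M_n(x_{\pi(n)}),
\]
where each $M_j$ is a matrix of univariate polynomials with at most $w$ rows and columns, $M_1$ is a row and $M_n$ is a column. Nisan \cite{Nis91} showed that the minimal width is the largest rank of certain coefficient matrices, one for each prefix of $\pi$. Matrix rank does not increase in a limit, so a limit of width-$w$ ROABPs is a width-$w$ ROABP \cite{For16,BIMPS20}. This fact is a basic tool for debordering other models \cite{DDS21,DL25}.

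The argument fails for a sum of ROABPs in different orders, since a sum of two small ROABPs can require exponential width in every single order \cite{KNS16}. Gurjar, Korwar, Saxena and Thierauf \cite{GKST17} gave identity tests for sums of constantly many ROABPs, and Bisht and Saxena \cite{BS21} gave identity tests for special cases of their border. The complexity of the polynomials in this border has remained open, even for two summands. For background on the problem and on debordering in general, see the survey \cite{DL25}.

We settle the problem for every constant number of summands. Throughout, $n,d\ge2$ and $w\ge1$. Let $\Sigma(\pi_1,\dots,\pi_k;w)$ be the set of polynomials $f_1+\dots+f_k\in\C[x_1,\dots,x_n]$ in which $f_i$ has individual degree less than $d$ and has a width-$w$ ROABP in the order $\pi_i$.

\begin{theorem}\label{thm:main}
For every $k$ there is a constant $c(k)$ such that, for all $n,d,w$ and all orders $\pi_1,\dots,\pi_k$,
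\[
\overline{\Sigma(\pi_1,\dots,\pi_k;\,w)}\ \subseteq\ \Sigma\bigl(\pi_1,\dots,\pi_k;\,(ndw)^{c(k)}\bigr).
\]
\end{theorem}

There are finitely many orders, so the theorem also applies when the orders vary along the approximating sequence. Hence all lower bounds and hitting sets for sums of $k$ ROABPs pass to the border, with a polynomial change in width. Some increase in width is necessary. The polynomial $x_1+\dots+x_n$ is the limit of $\eps^{-1}\prod_i(1+\eps x_i)-\eps^{-1}$, but for $n\ge3$ it is not a sum of two width-one ROABPs.

Theorem~\ref{thm:main} rests on an analogue of Nisan's characterization. Write $\rk_T(f)$ for the rank of the coefficient matrix of $f$ with respect to the variables in $T$ and those outside $T$. The next theorem says that decompositions found separately for each tuple of prefixes can be replaced by one decomposition that works for all of them.

\begin{theorem}\label{thm:char}
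For every $k$ there is a constant $c'(k)$ with the following property. Let $f$ have individual degree less than $d$. Suppose that for every choice of prefixes $T_i$ of $\pi_i$, $i\in[k]$, one can write $f=f_1+\dots+f_k$ with $\rk_{T_i}(f_i)\le w$. Then $f\in\Sigma(\pi_1,\dots,\pi_k;(ndw)^{c'(k)})$.
\end{theorem}

The constants obtained from our proof grow very quickly with $k$. If the limit may be computed in a larger model, we get explicit bounds. The second of them is quasi-polynomial even for polylogarithmically many summands.

\begin{theorem}\label{thm:explicit}
Let $f\in\overline{\Sigma(\pi_1,\dots,\pi_k;w)}$. Then:
\begin{enumerate}
\item[(a)] $f$ is a sum of at most $(nd)^k(w+1)^{2^k}$ ROABPs, each of width at most $(w+1)^{2^k}$;
\item[(b)] $f$ has an algebraic branching program of size $(nd)^{O(k\log(2kw))}$.
\end{enumerate}
\end{theorem}

We do not know whether a polynomial bound holds when $k$ is unbounded.

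Our starting point is the method that Shpilka \cite{Shp25} used for Waring rank. He diagonalizes a border decomposition by pivoting on the lowest powers of $\eps$. Suitable derivatives then remove summands without destroying the limit, and this permits induction. We apply the same pivoting to coefficient spaces. Combined with the use of linear dependencies to cancel one ROABP, which comes from \cite{GKST17}, it gives Theorem~\ref{thm:explicit}(a). For Theorem~\ref{thm:main} we use it to remove all the summands at once, one block of variables at a time. This deborders the problem for each fixed tuple of prefixes, and Theorem~\ref{thm:char} then assembles the results.

The statement for fixed prefixes (Proposition~\ref{prop:meet}) has two close predecessors. Bik, Draisma, Lampert and Ziegler \cite{BDLZ25} bound partition rank polynomially in terms of border partition rank. Karam \cite{Kar23} relates the ranks defined by two families of partitions to the rank defined by their common refinements. We need prescribed partitions, limits and polynomial bounds together, so we include a full proof.

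\section{Preliminaries}

Let $\K=\C((\eps))$ and $\cO=\C[[\eps]]$. A vector, polynomial or linear functional over $\K$ is \emph{integral} if its coordinates lie in $\cO$. The \emph{limit} $\bar v$ of an integral $v$ is obtained by setting $\eps=0$. Objects are defined over $\C$ unless we say otherwise.

For $X\subseteq[n]$, let $V_X$ be the space of polynomials of individual degree less than $d$ in the variables $x_X=(x_i)_{i\in X}$. Thus $V_\emptyset=\C$, and $V_X=V_S\otimes V_{X\setminus S}$ for $S\subseteq X$. A functional $\lambda$ on $V_S$ sends $f\in V_X$ to a polynomial $\lambda(f)\in V_{X\setminus S}$. For a monomial $\mu\in V_S$, the functional $[\mu]_S$ extracts the coefficient of $\mu$. Up to a scalar, it is a partial derivative followed by the substitution $x_S=0$.

For $f\in V_X$ and any set $T$, $\rk_T(f)$ is the least $r$ such that $f=\sum_{t=1}^r g_th_t$ with $g_t\in V_{X\cap T}$ and $h_t\in V_{X\setminus T}$. The same definition applies over $\K$. We use three properties without further comment: $\rk_T$ is subadditive, it does not increase under $[\mu]_S$, and $\rk_T(gh)\le\rk_T(g)\rk_T(h)$ when $g$ and $h$ are on disjoint sets of variables.

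\subsection{Facts from \cite{Nis91} and \cite{Ald84}}

The \emph{prefixes} of $\pi$ are the sets $\{\pi(1),\dots,\pi(j)\}$ for $0\le j\le n$.

\begin{lemma}[\cite{Nis91}; see {\cite[Section 2]{GKST17}}]\label{lem:nisan}
Over any field, $f$ has a width-$w$ ROABP in the order $\pi$ if and only if $\rk_T(f)\le w$ for every prefix $T$ of $\pi$.
\end{lemma}

\begin{lemma}[\cite{Ald84}; see {\cite[Section 20.6]{BCS97}}]\label{lem:alder}
If $f$ lies in the closure of the image of a polynomial map $\Phi:\C^M\to\C^N$, then there is $y\in\K^M$ such that $\Phi(y)$ is integral and has limit $f$.
\end{lemma}

The Zariski and Euclidean closures agree here. By Lemma~\ref{lem:alder}, every $f\in\overline{\Sigma(\pi_1,\dots,\pi_k;w)}$ has a \emph{border decomposition}
\begin{equation}\label{eq:border}
f=\bar F,\qquad F=A_1+\dots+A_k,
\end{equation}
where $F$ is integral and $A_i\in V_{[n]}\otimes\K$ has a width-$w$ ROABP over $\K$ in the order $\pi_i$. The individual $A_i$ may have poles of arbitrary order.

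\section{Debordering sums of ROABPs}

We first state the diagonalization step and deduce Theorem~\ref{thm:explicit}(a). We then treat a fixed tuple of prefixes, and after that prove Theorems~\ref{thm:char} and~\ref{thm:main}. Theorem~\ref{thm:explicit}(b) is proved last.

\subsection{Perturbed diagonalization}

The following piece of linear algebra is the form in which we use the diagonalization of \cite{Shp25}.

\begin{lemma}\label{lem:diag}
Let $U\subseteq\K^N$ be a subspace of dimension $m$. There are coordinates $\mu_1,\dots,\mu_m$ and an integral basis $u_1,\dots,u_m$ of $U$ with $u_t(\mu_{t'})=\delta_{tt'}$. If $m<N$, then some integral functional with nonzero limit vanishes on $U$.
\end{lemma}

\begin{proof}
Write a basis of $U$ as the rows of a matrix. Choose an $m\times m$ submatrix whose determinant is nonzero and has the least order in $\eps$, and multiply on the left by its inverse. By Cramer's rule, each new entry is a maximal minor divided by the chosen one, up to sign, so it lies in $\cO$. For a coordinate $\mu\notin\{\mu_1,\dots,\mu_m\}$, the functional $v\mapsto v(\mu)-\sum_t u_t(\mu)v(\mu_t)$ has the required properties.
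\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(a)]
We show by induction on $k$ that the limit in \eqref{eq:border} is a sum of at most $(nd)^k(w+1)^{2^k-1}$ ROABPs of width at most $(w+1)^{2^k}$. For $k=0$ the limit is zero. Let $k\ge1$. We may assume that $A_1\ne0$ and that $\pi_1$ is the identity.

Let $U_j\subseteq V_{[j]}\otimes\K$ be spanned by the coefficients of $A_1$, viewed as a polynomial in $x_{j+1},\dots,x_n$. Then $\dim U_j\le w$, $U_0=\K$ and $U_j\subseteq U_{j-1}\otimes V_{\{j\}}$. Lemma~\ref{lem:diag} gives an integral basis $(u_{j,t})_t$ of $U_j$, with pivot monomials $\mu_{j,t}$. We have
\[
u_{j,t}=\sum_{a,b}\gamma_{j,a,b,t}\,u_{j-1,a}\,x_j^b,\qquad
\gamma_{j,a,b,t}=[\mu_{j-1,a}x_j^b]_{[j]}\,u_{j,t}\in\cO .
\]
Setting $\eps=0$ in this recurrence shows that each $\bar u_{j,t}$ has an ROABP of width $w$. Define
\[
P_j=\sum_t u_{j,t}\cdot[\mu_{j,t}]_{[j]}F,\qquad
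D_{j,a,b}=[\mu_{j-1,a}x_j^b]_{[j]}-\sum_t\gamma_{j,a,b,t}\,[\mu_{j,t}]_{[j]} .
\]
Then $P_0=F$, and expanding $P_{j-1}-P_j$ for each $j$ gives
\[
F=P_n+\sum_{j,a,b}u_{j-1,a}\,x_j^b\cdot D_{j,a,b}(F).
\]
The functional $D_{j,a,b}$ is integral and vanishes on $U_j$, so it annihilates $A_1$. It is a combination of at most $w+1$ coefficient extractions. Therefore $D_{j,a,b}(F)$ is an integral sum of $k-1$ ROABPs in $x_{j+1},\dots,x_n$, of width at most $w'=w(w+1)$.

Now set $\eps=0$ and apply the induction hypothesis to these at most $ndw$ polynomials. A product of two ROABPs on disjoint sets of variables is an ROABP, obtained by concatenation. Also $\bar P_n$ is a scalar multiple of $\bar u_{n,1}$. Since $w'+1\le(w+1)^2$, the widths are at most $(w+1)^{2^k}$, and the number of summands is at most
\[
1+ndw\cdot(nd)^{k-1}(w+1)^{2^k-2}\le(nd)^k(w+1)^{2^k-1}.\qedhere
\]
\end{proof}

\subsection{A fixed tuple of cuts}

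A fixed tuple of prefixes divides the variables into a bounded number of classes. We therefore consider tensors with a bounded number of factors, each of arbitrary dimension.

Let $\Omega$ be a nonempty set of size at most $p$, and let $W_\alpha$, $\alpha\in\Omega$, be finite-dimensional vector spaces. For $B\subseteq\Omega$ put $W_B=\bigotimes_{\alpha\in B}W_\alpha$. In this subsection, constants in $O(\cdot)$ depend only on $p$.

A tensor in $W_B$ or $W_B\otimes\K$ is \emph{split} if it is a product $b\otimes b'$ across a partition of $B$ into two nonempty parts. The \emph{partition rank} $\prk(u)$ of $u\in W_B$ is the least number of split tensors with sum $u$. If $|B|=1$ there are no split tensors, so $\prk(0)=0$ and $\prk(u)=\infty$ for $u\neq0$.

\begin{definition}
A \emph{grid} on $B$ is a tuple $L=(L_\alpha)_{\alpha\in B}$ of subspaces $L_\alpha\subseteq W_\alpha^*$. Its \emph{side} is $\max_\alpha\dim L_\alpha$. A \emph{probe} from $L$ is a functional $\varphi=\bigotimes_{\alpha}\varphi_\alpha$ with $\varphi_\alpha\in L_\alpha\otimes\cO$. A tensor $u\in W_B$ is \emph{$r$-robust on $L$} if, for every set of at most $r$ split tensors in $W_B\otimes\K$, there is a probe $\varphi$ from $L$ that vanishes on all of them and satisfies $\bar\varphi(u)\ne0$.
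\end{definition}

Robustness is preserved when the spaces $L_\alpha$ are enlarged. The first case in the next proof is a differentiation argument familiar from work on partition rank \cite{CM23,MZ22}.

\begin{lemma}\label{lem:robust}
There is a constant $e=e(|B|)$ such that the following holds for all $s\ge2$. For every subspace $U\subseteq W_B$ of dimension at most $s$, there are a subspace $U^0\subseteq U$ and a grid $L$ of side at most $s^e$ such that
\begin{itemize}
\item every $u\in U^0$ has $\prk(u)\le s^e$, and
\item every $u\in U\setminus U^0$ is $s$-robust on $L$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|B|$. We begin with a statement about one tensor.
\begin{quote}
$(*)$ For $r\ge2$, every $u\in W_B$ either has $\prk(u)\le r^{O(1)}$ or is $r$-robust on a grid of side $r^{O(1)}$.
\end{quote}
For $|B|=1$ this is clear. Otherwise fix $\alpha\in B$, put $\rho=(r+1)^{e(|B|-1)}$, and let
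\[
Z=\{\lambda\in W_\alpha^*:\ \prk(\lambda(u))\le\rho\}.
\]
This cone is the union of the projections to $W_\alpha^*$ of finitely many varieties
\[
\Bigl\{(\lambda,(b_t),(b'_t)):\ \lambda(u)=\sum_t b_t\otimes b'_t\Bigr\},
\]
one for each list of at most $\rho$ bipartitions of $B\setminus\{\alpha\}$.

\paragraph{The case $\operatorname{codim}Z\le r$.}
Some irreducible component of one of these varieties has a projection of codimension at most $r$. By generic smoothness, at a general point of that component the tangent space projects onto a subspace $H\subseteq W_\alpha^*$ of codimension at most $r$. Choose a linear section $\lambda\mapsto(\lambda,(\beta_t(\lambda)),(\beta'_t(\lambda)))$ from $H$ to the tangent space. Differentiating the defining equation gives
\[
\lambda(u)=\sum_t\bigl(\beta_t(\lambda)\otimes b'_t+b_t\otimes\beta'_t(\lambda)\bigr)\qquad(\lambda\in H).
\]
Extend the maps $\beta_t,\beta'_t$ linearly to $W_\alpha^*$. The right side then defines a tensor in $W_B$ of partition rank at most $2\rho$. Its difference from $u$ is annihilated by $H$, and so has partition rank at most $r$. Hence $\prk(u)\le2\rho+r$.

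\paragraph{The case $\operatorname{codim}Z>r$.}
Choose a subspace $L_\alpha\subseteq W_\alpha^*$ of dimension $r+1$ that meets $Z$ only in $0$. Apply the induction hypothesis, with $s=r+1$, to $\{\lambda(u):\lambda\in L_\alpha\}$. Every nonzero $\lambda\in L_\alpha$ has $\prk(\lambda(u))>\rho$, so all these tensors $\lambda(u)$ are $r$-robust on one grid $L'$ of side at most $\rho$. We claim that $u$ is $r$-robust on $(L_\alpha,L')$.

Take at most $r$ split tensors over $\K$. Those whose bipartition has $\{\alpha\}$ as a part contribute at most $r$ factors in $W_\alpha\otimes\K$. Since $\dim L_\alpha=r+1$, Lemma~\ref{lem:diag} gives $\varphi_\alpha\in L_\alpha\otimes\cO$ that vanishes on these factors and has $\bar\varphi_\alpha\neq0$. Contracting the remaining tensors with $\varphi_\alpha$ gives split tensors on $B\setminus\{\alpha\}$. By the robustness of $\bar\varphi_\alpha(u)$, some probe $\varphi'$ from $L'$ vanishes on them and has $\bar\varphi'(\bar\varphi_\alpha(u))\ne0$. The probe $\varphi_\alpha\otimes\varphi'$ proves the claim, and with it $(*)$.

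\paragraph{From one tensor to a subspace.}
For a grid $L$, let $U_L$ be the span of the elements of $U$ that are not $s$-robust on $L$. Enlarging $L$ can only shrink $U_L$. No element of $U_L$ is $s^2$-robust on $L$. Indeed, such an element is a sum of at most $s$ tensors that are not $s$-robust, and we may take the union of the sets of split tensors that witness this.

Start with the zero grid, and use $(*)$ with $r=s^2$. As long as some $u\in U_L$ exceeds the partition rank bound in $(*)$, add to $L$, factor by factor, a grid on which $u$ is $s^2$-robust. This removes $u$ from $U_L$ and lowers $\dim U_L$. After at most $s$ steps the process stops, and $U^0=U_L$ has both properties.
\end{proof}

For a partition $P$ of $\Omega$, a \emph{$P$-product} is a tensor $\bigotimes_{B\in P}u_B$ with $u_B\in W_B$, or with $u_B\in W_B\otimes\K$ if we work over $\K$.

\begin{lemma}\label{lem:refine}
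Let $s\ge2$, and let $g\in W_\Omega$ be a sum of $s$ $P$-products. Suppose that $g$ is the limit of an integral sum $b_1+\dots+b_s$, where each $b_t\in W_\Omega\otimes\K$ is split across a bipartition that separates two elements of some block of $P$. Then $g$ is a sum of $s^{O(1)}$ tensors, each a $P'$-product for some $P'$ strictly finer than $P$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_m$ be the blocks of $P$. Then $g\in U_1\otimes\dots\otimes U_m$ for subspaces $U_l\subseteq W_{B_l}$ of dimension at most $s$. Assign each $b_t$ to a block that its bipartition separates.

Put $s_1=s$. For $l=1,\dots,m$ in turn, apply Lemma~\ref{lem:robust} to $U_l$ with parameter $s_l$. This gives a subspace $U_l^0$ and a grid $L^{l}$ on $B_l$. Then put $s_{l+1}=s_l\cdot s_l^{\,p\,e(|B_l|)}$. All the $s_l$ are $s^{O(1)}$. Moreover, $s_l$ is at least $s$ times the number of products of basis vectors of the grids $L^1,\dots,L^{l-1}$.

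We claim that the image of $g$ in $\bigotimes_l(U_l/U_l^0)$ is zero. This implies the lemma: $g$ is then a sum of at most $ms^m$ $P$-products, each having a factor in some $U_l^0$, and that factor is a sum of $s^{O(1)}$ split tensors.

Suppose that the image is nonzero. We choose probes $\varphi_m,\varphi_{m-1},\dots,\varphi_1$, with $\varphi_l$ from $L^l$, such that for every $l$ the contraction
\[
g_l=(\bar\varphi_{l+1}\otimes\dots\otimes\bar\varphi_m)(g)
\]
has nonzero image in $\bigotimes_{i\le l}(U_i/U_i^0)$. This holds for $g_m=g$. Given $g_l$, there is a functional $\psi$ on $\bigotimes_{i<l}(U_i/U_i^0)$ such that $u=\psi(g_l)$ lies in $U_l\setminus U_l^0$.

Contract each $b_t$ assigned to $B_l$ with $\varphi_{l+1},\dots,\varphi_m$ and with each product of basis vectors of $L^1,\dots,L^{l-1}$. All these functionals are products over the elements of $\Omega$ that they involve. We therefore obtain at most $s_l$ split tensors on $B_l$. Since $u$ is $s_l$-robust, some probe $\varphi_l$ from $L^l$ vanishes on all of them and has $\bar\varphi_l(u)\ne0$. Then $\psi(g_{l-1})=\bar\varphi_l(u)\ne0$, as needed.

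Let $\varphi=\varphi_1\otimes\dots\otimes\varphi_m$. For each $l$, the functional $\varphi_1\otimes\dots\otimes\varphi_{l-1}$ is a linear combination of the products of basis vectors used at step $l$. So $\varphi(b_t)=0$ for every $t$. As $\varphi$ and $\sum_tb_t$ are both integral, setting $\eps=0$ gives $\bar\varphi(g)=0$. But $\bar\varphi(g)=g_0\ne0$, a contradiction.
\end{proof}

For a family $\cF$ of partitions of $\Omega$, an \emph{$\cF$-product} is a $P$-product for some $P\in\cF$.

\begin{proposition}\label{prop:meet}
Let $\cF$ and $\cG$ be families of partitions of $\Omega$, both closed under refinement, and let $s\ge2$. Suppose that $f\in W_\Omega$ is a sum of $s$ $\cG$-products, and is also the limit of an integral sum of $s$ $\cF$-products over $\K$. Then $f$ is a sum of $s^{O(1)}$ $(\cF\cap\cG)$-products.
\end{proposition}

\begin{proof}
We use induction on $|\cG|$, which is bounded in terms of $p$. If $\cG\subseteq\cF$, there is nothing to prove. Otherwise, because $\cF$ is closed under refinement, some $P\in\cG\setminus\cF$ is not strictly finer than any member of $\cG$. The family $\cG'=\cG\setminus\{P\}$ is closed under refinement, and $P$ refines no member of $\cF\cup\cG'$. Hence every $(\cF\cup\cG')$-product is split across a bipartition that separates two elements of a block of $P$.

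Write $f=g+h$, where $g$ collects the $P$-products and $h$ is a sum of at most $s$ $\cG'$-products. Then $g=f-h$ satisfies the hypothesis of Lemma~\ref{lem:refine} with parameter $2s$. It follows that $f$ is a sum of $s^{O(1)}$ $\cG'$-products. Since $\cF\cap\cG'=\cF\cap\cG$, the induction hypothesis finishes the proof.
\end{proof}

\begin{corollary}\label{cor:cuts}
For every $m\geq1$ there is a constant $\kappa(m)\ge1$ such that the following hold for all $s\ge2$, all $f\in V_X$ and all $S,T_1,\dots,T_m\subseteq X$.
\begin{enumerate}
\item[(a)] If $f$ is the limit of an integral sum $A_1+\dots+A_m$ with $\rk_{T_i}(A_i)\le s$ over $\K$, then $f=f_1+\dots+f_m$ with $\rk_{T_i}(f_i)\le s^{\kappa(m)}$.
\item[(b)] If $\rk_S(f)\le s$ and $f=f_1+\dots+f_m$ with $\rk_{T_i}(f_i)\le s$, then $f$ is a sum of at most $s^{\kappa(m)}$ products $u_tq_t$ with $u_t\in V_S$ and $q_t\in V_{X\setminus S}$, where for each $t$ there is an index $i(t)$ such that
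\[
\rk_{T_{i(t)}}(u_t)\le1\quad\text{and}\quad\rk_{T_{i(t)}}(q_t)\le1 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Assume $X\ne\emptyset$. Classify the elements of $X$ by their membership in $S,T_1,\dots,T_m$. Let $\Omega$ be the set of nonempty classes, so $|\Omega|\le2^{m+1}$, and put $W_\alpha=V_\alpha$. Let $\cF$ consist of the partitions of $\Omega$ for which there is an $i$ such that every block lies inside $T_i$ or outside $T_i$. Apply Proposition~\ref{prop:meet} with parameter $ms$. For (a), let $\cG$ be the family of all partitions; it contains the one-block partition, so $f$ is a $\cG$-product. For (b), let $\cG$ consist of the partitions in which every block lies inside $S$ or outside $S$.
\end{proof}

\subsection{From cuts to orders}

The induction for Theorem~\ref{thm:char} replaces orders by single cuts, so we allow both. A \emph{cut system} on $X$ is either an \emph{order system}, the set of all prefixes of an ordering of $X$, or a \emph{single cut} $\{T\}$ with $T\subseteq X$. Intersecting with a subset of $X$ gives a cut system of the same kind on that subset.

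\begin{definition}
Let $\cC=(\cC_1,\dots,\cC_m)$ be a tuple of cut systems on $X$. A polynomial $f\in V_X$ is \emph{$w$-decomposable} for $\cC$ if $f=f_1+\dots+f_m$ with $\rk_T(f_i)\le w$ for all $i$ and all $T\in\cC_i$. It is \emph{locally $w$-decomposable} if it is $w$-decomposable for $(\{T_1\},\dots,\{T_m\})$ for every choice of $T_i\in\cC_i$. For $m=0$, both conditions mean that $f=0$.
\end{definition}

\begin{proposition}\label{prop:glue}
For all $k,r\ge0$ there is a constant $c(k,r)$ with the following property. Let $s\ge\max(|X|,d)$, and let $\cC$ consist of $k$ order systems and $r$ single cuts on $X$. Then every locally $s$-decomposable $f\in V_X$ is $s^{c(k,r)}$-decomposable.
\end{proposition}

\begin{proof}
We use induction on $(k,r)$ in lexicographic order. For $k=0$ the two notions coincide. Let $k\ge1$ and $m=k+r$; constants in $O(\cdot)$ now depend only on $k$ and $r$. After renaming, $X=[n]$ and $\cC_1$ consists of the sets $S_j=[j]$, $0\le j\le n$. The case $n=0$ is trivial.

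\paragraph{A decomposition at each prefix.}
Replace $\cC_1$ by the single cut $\{S_j\}$ and apply the induction hypothesis for $(k-1,r+1)$. For some $w_1=s^{O(1)}$ with $w_1\ge s$, this gives
\[
f=h_j+g_j,\qquad \rk_{S_j}(h_j)\le w_1,\qquad g_j\text{ is $w_1$-decomposable for }\cC .
\]
For $j=0$ we take $h_0=f$ and $g_0=0$. Note that $h_j=f-g_j$ is locally $2w_1$-decomposable for $\cC$.

Put $\theta=(2w_1)^{\kappa(m)}$. Let $U_j\subseteq V_{S_j}$ be the smallest subspace with $h_j\in U_j\otimes V_{X\setminus S_j}$, so that $\dim U_j\le w_1$. For $T\in\bigcup_i\cC_i$ define
\[
U_j^T=\operatorname{span}\{u\in U_j:\ \rk_T(u)\le\theta\},\qquad U_j^{\low}=\bigcap_TU_j^T .
\]
Then
\begin{equation}\label{eq:low}
\rk_T(u)\le w_1\theta\qquad\text{for all }u\in U_j^{\low}\text{ and all }T\in\textstyle\bigcup_i\cC_i .
\end{equation}

\paragraph{The part outside $U_j^{\low}$.}
We claim that there is $w_2=s^{O(1)}$ such that
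\begin{equation}\label{eq:high}
\lambda(h_j)\text{ is $w_2$-decomposable for }\cC\text{ whenever }\lambda\in U_j^*\text{ vanishes on }U_j^{\low}.
\end{equation}
Here $\cC$ is restricted to $X\setminus S_j$.

Suppose first that $\lambda$ vanishes on $U_j^T$, where $T\in\cC_a$. Put $T_a=T$, and choose any $T_i\in\cC_i$ for $i\ne a$. By Corollary~\ref{cor:cuts}(b), $h_j=\sum_t u_tq_t$ with at most $\theta$ terms, where $u_t$ and $q_t$ have rank at most one across $T_{i(t)}$. Let $U'$ be the span of those $u_t$ with $i(t)=a$. Every element of $U'$ has $\rk_T\le\theta$, so $U_j\cap U'\subseteq U_j^T$. We can therefore extend $\lambda$ to a functional on $V_{S_j}$ that vanishes on $U'$. The polynomial $\lambda(h_j)$ does not depend on the extension, and
\[
\lambda(h_j)=\sum_{t:\ i(t)\ne a}\lambda(u_t)\,q_t .
\]
The cuts $T_i$ were arbitrary, so $\lambda(h_j)$ is locally $\theta$-decomposable for the tuple $\cC$ with $\cC_a$ deleted. By the induction hypothesis for $(k-1,r)$ or $(k,r-1)$, it is $s^{O(1)}$-decomposable for that tuple, and hence for $\cC$.

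The annihilator of $U_j^{\low}$ in $U_j^*$ is the sum of the annihilators of the spaces $U_j^T$. It thus has a basis of at most $w_1$ functionals of the kind just treated. This proves \eqref{eq:high}.

\paragraph{Telescoping.}
Choose a complement of $U_j^{\low}$ in $U_j$, and write $h_j=H_j+E_j$ accordingly, with $H_j\in U_j^{\low}\otimes V_{X\setminus S_j}$. Each coefficient $[\mu]_{S_j}E_j$ has the form $\lambda(h_j)$ with $\lambda$ vanishing on $U_j^{\low}$. By \eqref{eq:high} it is $w_2$-decomposable. Constants have rank at most one, so $U_0^{\low}=U_0$ and $H_0=f$. Therefore
\begin{equation}\label{eq:telescope}
f=H_n+\sum_{j=1}^n\Delta_j,\qquad \Delta_j=H_{j-1}-H_j .
\end{equation}
The polynomial $H_n$ lies in $U_n^{\low}$, so it is $w_1\theta$-decomposable by \eqref{eq:low}.

We describe $\Delta_j$ in two ways. First, $\Delta_j\in R_j\otimes V_{X\setminus S_j}$, where
\[
R_j=U_{j-1}^{\low}\otimes V_{\{j\}}+U_j^{\low}.
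\]
We have $\dim R_j\le(d+1)w_1$. By \eqref{eq:low}, every element of $R_j$ has rank at most $(d+1)w_1\theta$ across every cut of every $\cC_i$. Second, since $f=H_j+E_j+g_j$ for all $j$,
\[
\Delta_j=E_j+g_j-E_{j-1}-g_{j-1}.
\]
Coefficient extraction preserves $w$-decomposability. Hence every coefficient $[\mu]_{S_j}\Delta_j$ is $(2w_1+2w_2)$-decomposable.

By row reduction, choose a basis $(v_t)$ of $R_j$ and monomials $\mu_t$ with $[\mu_t]_{S_j}v_{t'}=\delta_{tt'}$. Then
\[
\Delta_j=\sum_t v_t\cdot[\mu_t]_{S_j}\Delta_j .
\]
The two factors in each term are on disjoint sets of variables. Multiply each of the $m$ summands of $[\mu_t]_{S_j}\Delta_j$ by $v_t$ and add over $t$. This shows that $\Delta_j$ is decomposable with bound
\[
(d+1)^2w_1^2\,\theta\,(2w_1+2w_2)=s^{O(1)} .
\]
As $n\le s$, the proposition follows from \eqref{eq:telescope}.
\end{proof}

\begin{remark}
The polynomials $H_j$ are constructed independently of one another. This is why the bounds for the $n$ prefixes add. Modifying one decomposition prefix by prefix could lose a factor at each of the $n$ steps.
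\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Apply Proposition~\ref{prop:glue} to the order systems of $\pi_1,\dots,\pi_k$, with $r=0$ and $s=ndw$. By Lemma~\ref{lem:nisan}, the $i$-th summand of the resulting decomposition has an ROABP of width $s^{c(k,0)}$ in the order $\pi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a border decomposition \eqref{eq:border} of $f$, and let $T_i$ be any prefix of $\pi_i$ for $i\in[k]$. By Lemma~\ref{lem:nisan}, $\rk_{T_i}(A_i)\le w$ over $\K$. Corollary~\ref{cor:cuts}(a) gives $f=f_1+\dots+f_k$ with $\rk_{T_i}(f_i)\le(ndw)^{\kappa(k)}$. Thus $f$ satisfies the hypothesis of Theorem~\ref{thm:char} with $(ndw)^{\kappa(k)}$ in place of $w$. We may take $c(k)=(\kappa(k)+1)\,c'(k)$.
\end{proof}

\subsection{A growing number of summands}

The last argument counts the derivatives that divide a given one, in the spirit of the cone-closed bases of Forbes, Ghosh and Saxena \cite{FGS18}.

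\begin{proof}[Proof of Theorem~\ref{thm:explicit}(b)]
Take a border decomposition \eqref{eq:border}. Let $\ell=\lfloor\log_2(kw)\rfloor+1$, so that $2^\ell>kw$, and fix a monomial order $\prec$.

Let $S_i$ be a prefix of $\pi_i$ for each $i$, and put $Y=\bigcup_iS_i$. Let $\nu\in\{0,\dots,d-1\}^Y$ satisfy $|\supp\nu\cap S_i|\ge\ell$ for all $i$. There are $N=\prod_{y\in Y}(\nu_y+1)$ exponent vectors $\mu$ with $\mu\le\nu$ coordinatewise. Write $A_i=\sum_{t\le w}b_tb'_t$, with $b_t$ in the variables of $S_i$ and $b'_t$ in the others. The derivatives of $b_t$ are scalars of the field $\K(x_Y)$. So over this field the polynomials $\partial^\mu A_i$, $\mu\le\nu$, span a space of dimension at most
\[
w\prod_{y\in Y\setminus S_i}(\nu_y+1)\le wN/2^\ell<N/k .
\]
Hence the $N$ derivatives $\partial^\mu F$ are linearly dependent over $\K(x_Y)$. Dependence is the vanishing of minors, which here lie in $\cO[x_Y]$. It follows that the $\partial^\mu f$ are dependent over $\C(x_Y)$.

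Solve a dependency for its $\prec$-largest term $\partial^{\mu_0}f$, and apply $\partial^{\nu-\mu_0}$ to both sides. By the Leibniz rule,
\begin{equation}\label{eq:rewrite}
\partial^\nu f=\sum_{\nu'\prec\nu,\ \supp\nu'\subseteq\supp\nu}c_{\nu'}\,\partial^{\nu'}f,\qquad c_{\nu'}\in\C(x_Y).
\end{equation}
Terms in which some exponent is at least $d$ vanish, and we omit them. Fix one such relation for each of the finitely many choices of $(S_1,\dots,S_k,\nu)$, and fix a point $z\in\C^n$ at which all their coefficients are defined.

The branching program has a node for every $(S_1,\dots,S_k,\nu)$ with $\nu\in\{0,\dots,d-1\}^Y$ and $|\supp\nu\cap S_i|\le\ell$ for all $i$. The paths from this node to the sink will compute
\[
f_{Y,\nu}=(\partial^\nu f)|_{x_Y=z_Y}.
\]
The source is $(\emptyset,\dots,\emptyset,0)$. If $Y=[n]$, then $f_{Y,\nu}$ is a constant, which labels an edge to the sink. If $Y\ne[n]$ and all $k$ intersections have size $\ell$, the outgoing edges are given by \eqref{eq:rewrite} at $x_Y=z_Y$.

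In the remaining case, choose $i$ with $|\supp\nu\cap S_i|<\ell$, and extend $S_i$ by the next element $y$ of $\pi_i$. If $y\in Y$, the polynomial is unchanged and we use one edge labeled $1$. If $y\notin Y$, we use the $d$ edges given by Taylor's formula
\[
f_{Y,\nu}=\sum_{b<d}\frac{(x_y-z_y)^b}{b!}\,f_{Y\cup\{y\},\,\nu+be_y},
\]
where $e_y$ is the unit vector at $y$. In both situations only the $i$-th intersection can grow, and by at most one, so the new edges end at nodes.

Every edge between these nodes either lengthens a prefix, or keeps all prefixes and decreases $\nu$. The graph is therefore acyclic. Since $|\supp\nu|\le k\ell$, it has at most $(n+1)^k(nd)^{k\ell}$ nodes besides the sink. Writing each edge label as a product of affine forms increases the size only polynomially.
\end{proof}

\end{document}
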